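\documentclass[aps,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\kket}[1]{\vert #1\rangle\!\rangle}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\id}{\mathbb I}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trig}{\operatorname{trig}}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{EXACT LIMITS TO THE ALIGNMENT OF FRAMES IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal protocol for aligning two frames in $D$ dimensions by exchanging $N$ spinors. The largest average trace of the error rotation is $\sin[\pi D/(N+D)]/\sin[\pi/(N+D)]$, for all $N$ and $D$. Fewer than $D$ additional spinors make shared entanglement unnecessary. In three dimensions we also obtain the exact optimum without shared entanglement, which exceeds that of the known protocol for every $N\ge3$. Finally, we show that learning a fermionic Gaussian unitary on $r$ modes to diamond distance $\varepsilon$ takes $[1+o(1)]\,\pi r^2/(2\arcsin\varepsilon)$ queries as $r\to\infty$.
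\end{abstract}

\maketitle

\section{Introduction}

Two parties with no common reference frame cannot build one by exchanging bits. Something that has an orientation must travel between them, and Peres and Scudo called the information it carries ``unspeakable''~\cite{unspeakable}. If the carriers are $N$ particles of spin $1/2$, one wants to know how small the misalignment can be made, and with which states and measurements.

The first protocols~\cite{ps,bbm-single} had an error of order $1/N$. Building on Ref.~\cite{ajv}, Bagan, Baig and Mu\~noz-Tapia then solved the problem for parties who share entanglement~\cite{bbm-entangled}. In terms of the trace $\chi_V$ of the error rotation, their dense covariant coding attains
\begin{equation}
\aver{\chi_V}_{\max}=1+2\cos\frac{2\pi}{N+3}.
\label{old}
\end{equation}
Soon afterwards it was found that the same leading error, of order $1/N^2$, can be reached without shared entanglement by using equivalent representations~\cite{bbm-repeated,cdps,hayashi}. These results are collected in the review by Bagan and Mu\~noz-Tapia~\cite{source}, which is our starting point. The unassisted protocol is optimal for large $N$~\cite{source,cds}. The review points out that it is not optimal for finite $N$, and leaves the optimum undetermined.

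For a general compact group, Chiribella, D'Ariano and Sacchi reduced the assisted problem to finding the largest eigenvalue of a matrix~\cite{cds}, and adaptive strategies were shown to give no advantage~\cite{cdp}. The eigenvalue has a closed form for a phase~\cite{phase} and in the case of Eq.~\eqref{old}. For $SU(d)$ the scaling of the error is known~\cite{kahn,hkot}, and so is its leading coefficient for $d=3$~\cite{yym}.

Rotations in higher dimensions have lately become important for a different reason. A Gaussian unitary on $r$ fermionic modes, or matchgate circuit, is a rotation of a frame of $2r$ Majorana operators, and the Fock space is its spinor. The number of queries that suffice to learn it to diamond distance $\varepsilon$ was reduced from $\tilde O(r^5/\varepsilon^2)$~\cite{odmz} to $\tilde O(r^3/\varepsilon)$~\cite{cz}. The best bound we know of is $O(r^2/\varepsilon)$, due to He, Li and Yang~\cite{hly}. Their work is also the closest to ours in method. They pass to a unitary group, choose a probe supported on the Young diagrams inside a rectangle, and bound its error with Weyl's formulas (see also Ref.~\cite{sz}).

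Here we determine the optima themselves. Our main result is that, in $D$ dimensions and over all protocols that exchange $N$ spinors,
\begin{equation}
\aver{\chi_V}_{\max}=\frac{\sin[\pi D/(N+D)]}{\sin[\pi/(N+D)]}.
\label{main}
\end{equation}
Phase estimation and Eq.~\eqref{old} are the cases $D=2$ and $D=3$.

Section~\ref{sec:notation} sets up the problem and the known tools we need. In Sec.~\ref{sec:spins} we solve the unassisted problem in three dimensions for finite $N$. In Sec.~\ref{sec:optimal} we prove Eq.~\eqref{main}, obtain the optimal gate fidelity, and show that at most $D-1$ extra spinors replace the shared entanglement. In Sec.~\ref{sec:worst} we find the query complexity in diamond distance, including its leading constant, and prove that the success probability is exponentially small below it. We close with some conclusions.

\section{Preliminaries and Notation}\label{sec:notation}

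Let $D\ge2$ and $r=\lfloor D/2\rfloor$. Alice's frame $\{\vec n_a(g)\}_{a=1}^D$ differs from Bob's by a rotation $R(g)$, where $g\in{\rm Spin}(D)$ is distributed with the normalized Haar measure $dg$. The carriers transform under the spinor representation $S$ of dimension $2^r$, which for even $D$ contains both chiralities. For $D=3$ they are ordinary spins. Each $g$ is conjugate to a rotation by angles $\theta_1,\dots,\theta_r$ in $r$ orthogonal planes. The eigenvalues of $S(g)$ are $\exp(\frac i2\sum_i\pm\theta_i)$, and
\begin{equation}
\chi_V\equiv\tr R=D-2r+\sum_{i}2\cos\theta_i,\qquad
\chi_S\equiv\tr S=\prod_i2\cos\frac{\theta_i}2 .
\end{equation}
If Bob's guess is $g'$, we call $u=g'^{-1}g$ the error rotation. Holevo's error~\cite{holevo} and the gate (entanglement) fidelity are
\begin{equation}
h=\sum_a|\vec n_a(g)-\vec n_a(g')|^2=2D-2\chi_V(u),\qquad F=4^{-r}|\chi_S(u)|^2 .
\end{equation}

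Each party describes its systems in its own frame. A spinor is thus acted on by $S(g)$ when it goes from Alice to Bob, and by $S(g)^\dagger$ when it goes back. By a \emph{protocol} we mean any quantum circuit with $N$ calls to $S(g)$ or $S(g)^\dagger$ whose initial state and other operations do not depend on $g$. This allows for shared entanglement, two-way communication and adaptive measurements. A protocol is \emph{unassisted} if Alice just prepares $N$ spinors and sends them to Bob, who measures them.

We use the standard representation theory of ${\rm Spin}(D)$~\cite{fh}. The irreducible representations $U_\la$, with dimension $d_\la$ and character $\chi_\la$, are labelled by $\la_1\ge\dots\ge\la_r\ge0$ for odd $D$, and by $\la_1\ge\dots\ge\la_{r-1}\ge|\la_r|$ for even $D$. We write
\begin{equation}
\rho_i=\frac D2-i,\quad \nu_i=\la_i+\rho_i,\quad L=N+D,\quad K=\frac L2-1,\quad
\trig=\begin{cases}\cos,&D\text{ even},\\ \sin,&D\text{ odd}.\end{cases}
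\end{equation}
Weyl's character formula is $\chi_\la=A_\nu/A_\rho$, where $A_\nu(\theta)$ is the alternating sum of $e^{i\nu\cdot\theta}$ over the Weyl group. For odd $D$ one has $A_\nu\propto\det[\sin\nu_i\theta_j]$. For even $D$ one has $A_\nu+A_{\bar\nu}\propto\det[\cos\nu_i\theta_j]$, where the bar reverses the sign of the last entry. On class functions $dg\propto|A_\rho|^2d^r\theta$. Finally, $d_\la\propto\prod_i\nu_i^{D-2r}\prod_{i<j}(\nu_i^2-\nu_j^2)$.

The weights of $S$ are $(\pm\frac12,\dots,\pm\frac12)$, so $S^{\otimes N}$ can only contain labels in
\[
\Lambda_N=\{\la:\ \la_i\in N/2+\mathbb Z,\ |\la_i|\le N/2\}.
\]
All of them occur, with multiplicity
\begin{equation}
n_\la=\frac{\kappa\,d_\la}{\prod_i(K+\nu_i)!\,(K-\nu_i)!},
\label{mult}
\end{equation}
where $\kappa>0$ does not depend on $\la$. Product formulas of this kind are known~\cite{nps}, and the derivation is short. The number $n_\la$ is the coefficient of $e^{i\nu\cdot\theta}$ in $\chi_S^NA_\rho$. By row operations this function is proportional to $\det[(2\cos\frac{\theta_j}2)^{N+2s}\trig\rho_r\theta_j]$, with $s=0,\dots,r-1$. By the binomial theorem, the coefficient of $e^{i\nu_j\theta_j}$ in row $s$ is proportional to
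\[
\frac{\nu_j^{D-2r}}{(K_s+\nu_j)!\,(K_s-\nu_j)!}
=\frac{\nu_j^{D-2r}\prod_{t=K_s+1}^{K}(t^2-\nu_j^2)}{(K+\nu_j)!\,(K-\nu_j)!},\qquad K_s=K-(r-1-s).
\]
The product over $t$ has degree $r-1-s$ in $\nu_j^2$. The determinant is therefore of Vandermonde type, and it gives Eq.~\eqref{mult}.

Let $\FF_N$ be the span of the matrix elements of $S^{\otimes N}$. Its members are the functions
\begin{equation}
f(u)=\sum_{\la\in\Lambda_N}\sqrt{d_\la}\,\tr[X_\la U_\la(u)],\qquad
\int du\,|f|^2=\sum_\la\|X_\la\|^2,
\label{fourier}
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. As in the polynomial method~\cite{beals}, we purify the protocol and defer all its measurements. Since $S$ is equivalent to its conjugate, every component of the final state $\ket{\Phi(g)}$ lies in $\FF_N$. These states thus span a finite-dimensional space, on which the final measurement can be written as $\mu(dg')\sum_k\ket{B_{g'k}}\bra{B_{g'k}}$ for some measure $\mu$. The error rotation has density
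\begin{equation}
p(u)=\int\mu(dg')\sum_k|f_{g'k}(u)|^2,\qquad f_{g'k}(u)=\langle B_{g'k}|\Phi(g'u)\rangle\in\FF_N .
\label{mixture}
\end{equation}
Hence the average of any figure of merit $W(u)$ is a convex combination of numbers $\int du\,W|f|^2$, with $f\in\FF_N$ normalized.

We say that a real class function $W$ is of \emph{positive type} if it is a uniformly convergent sum of characters with non-negative coefficients. Both $\chi_V$ and $F$ are examples. For such $W$~\cite{cds,cdp},
\begin{equation}
\aver W_{\max}=\text{largest eigenvalue of }\mathsf M,\qquad
\mathsf M_{\la\la'}=\int du\,W\chi_\la^*\chi_{\la'}\ge0\quad(\la,\la'\in\Lambda_N).
\label{eigen}
\end{equation}
To see this, let $Q=\int du\,W\,U_\la^*\otimes U_{\la'}$. This operator is positive and invariant, and its trace is $\mathsf M_{\la\la'}$. By Schur's lemma its two partial traces are multiples of the identity. The Schwarz inequality then gives
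\[
\sqrt{d_\la d_{\la'}}\,\big|\tr[Q\,(X_\la^*\otimes\id)(\id\otimes X_{\la'})]\big|\le\mathsf M_{\la\la'}\|X_\la\|\,\|X_{\la'}\|,
\]
and summing over $\la,\la'$ proves the upper bound. It is attained by dense covariant coding, which uses the state and the measurement seed
\begin{equation}
\ket A=\bigoplus_{\la\in\Lambda_N}\frac{a_\la}{\sqrt{d_\la}}\kket{\id_\la},\qquad
\ket B=\bigoplus_{\la\in\Lambda_N}\sqrt{d_\la}\,\kket{\id_\la}.
\label{dense}
\end{equation}
Here $\kket X=\sum_{mm'}X_{mm'}\ket m\ket{m'}$, and $U(g)=\bigoplus_\la U_\la(g)\otimes\id$ acts on the first factor only. The operators $U(g')\ket B\bra BU(g')^\dagger dg'$ resolve the identity by Schur's lemma. The error density is $|\sum_\la a_\la\chi_\la(u)|^2$ for every value of $g$, and $\aver W=\mathsf a^\dagger\mathsf M\mathsf a$.

\section{$N$ spins. No shared entanglement.}\label{sec:spins}

In this section $D=3$, $N\ge2$ and the protocol is unassisted. We label the representations by $n=2j$ and put $J=N/2$. For $n<N$ the multiplicity is at least the dimension, so the equivalent representations can serve as the second factor in $\kket X$~\cite{source}. The highest spin occurs only once. Therefore all the amplitudes in Eq.~\eqref{mixture} satisfy
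\begin{equation}
\operatorname{rank}X_N\le1 .
\label{rank}
\end{equation}
The protocol of Refs.~\cite{source,bbm-repeated,cdps} takes $X_N\propto Z\equiv\ket{JJ}\bra{JJ}$ and $X_n\propto\id$ for $n<N$. We will prove that the first choice is optimal and that the second is not.

Let $Y$ be multiplication by $\chi_S$, so that $\chi_V=Y^2-1$. We regard spin $n/2$ as the space of $n$ bosons in two modes $a_\pm$, and define the mutually adjoint maps
\begin{equation}
\UU X=\sum_{s=\pm}a_s^\dagger Xa_s,\qquad \DD X=\sum_{s=\pm}a_sXa_s^\dagger .
\end{equation}
On level $n$, $\DD$ is $n$ times the partial trace over one spin, and $\UU X/(n+1)$ is the restriction of $X\otimes\id$ to the symmetric subspace. Since $\chi_S\tr[XU_n]=\tr[(X\otimes\id)(U_n\otimes S)]$ and $Y$ is Hermitian, $Y$ acts on the level-$n$ coefficient in Eq.~\eqref{fourier} as
\begin{equation}
Y=\frac{\UU}{\sqrt{(n+1)(n+2)}}+\frac{\DD}{\sqrt{n(n+1)}},\qquad\text{with}\quad \DD\UU=\UU\DD+2n+2 .
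\label{Y}
\end{equation}
The $\DD$ term is absent for $n=0$, and the last identity follows from the commutation relations.

Let $H$ be the compression of $Y^2$ to $\FF_N$. We split $\FF_N$ into the top level ($t$) and the rest ($b$), which is $\FF_{N-2}$. By Eq.~\eqref{old}, the positive operator $H_{bb}$ has norm $z_0=4\cos^2[\pi/(N+1)]$. For $z>z_0$ and fixed $X_N=X$, completing the square gives
\begin{equation}
\max_{f_b}\bra f(H-z)\ket f=\bra X\Sigma(z)\ket X-z\|X\|^2,\qquad
\Sigma(z)=H_{tt}+\sum_{k\ge0}\frac{H_{tb}H_{bb}^kH_{bt}}{z^{k+1}} .
\label{schur}
\end{equation}
Each term of $\Sigma(z)$ is a non-negative combination of words in $\UU$ and $\DD$ that start and end on level $N$. By Eq.~\eqref{Y}, normal ordering turns each word into a non-negative combination of the maps $\UU^k\DD^k$, $k\le N$. (Normal ordering plays a similar role in Ref.~\cite{ls}.) Now let $X$ have rank one and $\|X\|=1$. Its trace norm is one, so its partial trace $\tr_kX$ over $k$ spins has Hilbert--Schmidt norm at most one. Thus
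\begin{equation}
\bra X\UU^k\DD^k\ket X=\left[\frac{N!}{(N-k)!}\right]^2\|\tr_kX\|^2\le\left[\frac{N!}{(N-k)!}\right]^2 .
\end{equation}
The product state $X=Z$ gives equality for all $k$ at once. It therefore maximizes Eq.~\eqref{schur} among normalized operators of rank one. Suppose that $z>z_0$ solves
\begin{equation}
\bra Z\Sigma(z)\ket Z=z .
\label{root}
\end{equation}
Then $\bra f(H-z)\ket f\le0$ for every $f$ that obeys Eq.~\eqref{rank}, with equality for some $f$ that has $X_N=Z$. So the maximum of $\int du\,\chi_V|f|^2$ is $z-1$.

To evaluate Eq.~\eqref{root} we expand in multipoles. For $0\le\ell\le n$, let $T_{n\ell}$ be the normalized tensor operator on spin $j=n/2$ with rank $\ell$ and magnetic number zero, with its sign fixed by $\bra{jj}T_{n\ell}\ket{jj}>0$. Then~\cite{edmonds}
\begin{equation}
Z=\sum_{\ell=0}^N\sqrt{v_\ell}\,T_{N\ell},\qquad
v_\ell=\langle JJ;J\,{-J}|\ell0\rangle^2=\frac{(2\ell+1)\,N!^2}{(N-\ell)!\,(N+\ell+1)!}.
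\end{equation}
The maps $\UU$ and $\DD$ commute with rotations, so they preserve $\ell$, and $\DD T_{\ell\ell}=0$. Induction on $n$ with Eq.~\eqref{Y} gives $\UU\DD\,T_{n\ell}=[n(n+1)-\ell(\ell+1)]T_{n\ell}$. Leaving the dependence of $b_n$ on $\ell$ implicit, we obtain
\begin{equation}
YT_{n\ell}=b_nT_{n+1,\ell}+b_{n-1}T_{n-1,\ell},\qquad b_n=\sqrt{1-\frac{\ell(\ell+1)}{(n+1)(n+2)}} .
\end{equation}
Put $z=4\cos^2\phi$. The recursion $2\cos\phi\;p_{n\ell}=b_np_{n+1,\ell}+b_{n-1}p_{n-1,\ell}$ with $p_{\ell\ell}=1$ is that of the Gegenbauer polynomials~\cite{as}:
\begin{equation}
p_{n\ell}=\frac{(n-\ell)!\,\ell!}{n!}\,\frac{C^{(\ell+1)}_{n-\ell}(\cos\phi)}{b_\ell\cdots b_{n-1}} .
\end{equation}
It implies that $H-z$ maps $\sum_{n=N,N-2,\dots}p_{n\ell}T_{n\ell}$ to $-b_Nb_{N+1}p_{N+2,\ell}T_{N\ell}$, which has no $b$ component. This sum is therefore the maximizer in Eq.~\eqref{schur} for $X=p_{N\ell}T_{N\ell}$. Note that $p_{N\ell}\ne0$ for $z>z_0$. This is clear for $\ell\ge N-1$, and otherwise it holds because $z$ is not an eigenvalue of $H_{bb}$. Hence $\Sigma(z)-z$ has eigenvalue $-b_Nb_{N+1}p_{N+2,\ell}/p_{N\ell}$ on $T_{N\ell}$.

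A second form of Eq.~\eqref{root} is also useful. From $\|\DD Z\|=N$ and Eq.~\eqref{Y} we get $\bra ZH_{tt}\ket Z=2(N+1)/(N+2)$, so that
\begin{equation}
z=\frac{2(N+1)}{N+2}+\sum_{\ell=0}^{N-2}v_\ell\gamma_\ell(z),\qquad
\gamma_\ell=b_{N-2}^2b_{N-1}^2\sum_{k\ge0}\frac{\bra{T_{N-2,\ell}}H_{bb}^k\ket{T_{N-2,\ell}}}{z^{k+1}}
=b_{N-2}b_{N-1}\frac{p_{N-2,\ell}}{p_{N\ell}} .
\label{gamma}
\end{equation}
Each $\gamma_\ell$ is positive and decreases with $z$, and $\gamma_0=\sin[(N-1)\phi]/\sin[(N+1)\phi]$ diverges at $z_0$. There is thus exactly one root above $z_0$. It lies below $4$ by Eq.~\eqref{old}.

We have arrived at the solution. \emph{The optimum over unassisted protocols is $\aver{\chi_V}_{\max}=1+2\cos2\phi$, where $\phi$ is the only root in $(0,\pi/(N+1))$ of}
\begin{equation}
\sum_{\ell=0}^N\frac{(2\ell+1)(N+1-\ell)(N+2-\ell)}{(N-\ell)!\,(N+\ell+1)!}\;
\frac{C^{(\ell+1)}_{N+2-\ell}(\cos\phi)}{C^{(\ell+1)}_{N-\ell}(\cos\phi)}=0 .
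\label{secular}
\end{equation}
Indeed, the maximizing amplitude is realized as $f(u)=\bra BU(u)\ket A$ by
\begin{equation}
\ket A\propto\ket{JJ}\oplus\bigoplus_{n=N-2,N-4,\dots}\ \sum_{\ell=0}^n\sqrt{v_\ell}\,\frac{p_{n\ell}}{p_{N\ell}}\kket{T_{n\ell}},\qquad
\ket B=\sqrt{N+1}\,\ket{JJ}\oplus\bigoplus_{n=N-2,N-4,\dots}\sqrt{n+1}\,\kket{\id_n}.
\end{equation}
Bob's measurement is the known one. What changes is Alice's state, which is no longer maximally entangled within each block.

If one imposes $X_n\propto\id$ for $n<N$, as in Refs.~\cite{source,bbm-repeated,cdps}, only the term $\ell=0$ of the sum in Eq.~\eqref{gamma} survives. The term $\ell=1$ is present and positive as soon as $N\ge3$, so \emph{the new protocol is strictly better for every $N\ge3$}. For $N=3$, Eq.~\eqref{gamma} reads, with $\chi=z-1$,
\[
\chi=\frac35+\frac1{4(\chi-1)}+\frac1{4(\chi+1/3)} .
\]
The optimum is the largest root of $30\chi^3-38\chi^2-13\chi+11$, namely $\chi\simeq1.389$. Dropping the last term gives the earlier value $(8+\sqrt{29})/10\simeq1.339$.

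For large $N$ we claim that $\sum_{\ell\ge1}v_\ell\gamma_\ell\to1$, uniformly for $z_0<z\le4$. For the upper bound, the entries of $H_{bb}$ are non-negative and decrease with $\ell$, so $\gamma_\ell(z)\le\gamma_1(z_0)$ for $\ell\ge1$. Moreover,
\[
\gamma_1=b_{N-2}^2b_{N-1}^2\frac{N}{N-2}\frac{C^{(2)}_{N-3}}{C^{(2)}_{N-1}},\qquad
2\sin^3\!\phi\;C^{(2)}_{n-1}=\sin[(n+1)\phi]\cos\phi-(n+1)\cos[(n+1)\phi]\sin\phi .
\]
At $\phi=\pi/(N+1)$ the last expression tends to $\pi$ for both $n=N$ and $n=N-2$, so $\gamma_1(z_0)\to1$. For the lower bound, $\sum_\ell v_\ell\,\ell(\ell+1)=N(N+1)-\|\DD Z\|^2=N$, so the total weight of $1\le\ell\le N^{2/3}$ tends to one. In that range $b_{N-s}\to1$ uniformly for each fixed $s$. The $k$th matrix element in Eq.~\eqref{gamma} then tends to the corner entry of the $k$th power of the semi-infinite tridiagonal matrix with rows $(1,2,1)$. This entry is the Catalan number ${\rm Cat}_{k+1}$. Since $\sum_{k\ge0}{\rm Cat}_{k+1}4^{-k-1}=1$, Fatou's lemma completes the proof of the claim.

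As $z\to4$ and $v_0=1/(N+1)$, Eq.~\eqref{gamma} now gives $\gamma_0\sim N$. For the earlier protocol it gives $\gamma_0\sim2N$. Writing $(N+1)\phi=\pi-\delta$, we have $\gamma_0=\cos2\phi+\sin2\phi\cot\delta$. Hence $\delta\sim2\pi/(N\gamma_0)$ and $z-z_0\sim8\pi\delta/N^2$, that is,
\begin{equation}
\aver{\chi_V}_{\max}=1+2\cos\frac{2\pi}{N+1}+\frac{16\pi^2+o(1)}{N^4} .
\end{equation}
The last term is what the highest spin contributes, and the earlier protocol has $8\pi^2$ in place of $16\pi^2$. It follows that the expansion $3-4\pi^2/N^2+8\pi^2/N^3$ of Ref.~\cite{source} is optimal through third order.

\section{Optimal protocol. Any dimension.}\label{sec:optimal}

We return to arbitrary $D$ and arbitrary protocols. Consider a figure of merit of positive type that, up to an additive constant, has one of the forms $\sum_iw(\theta_i)$ or $\prod_iw(\theta_i)$, with $w$ even and $2\pi$-periodic. We show that Eq.~\eqref{eigen} is then a problem of $r$ free fermions. The same structure is familiar from random walks in Weyl alcoves~\cite{grabiner}. It applies here without approximation because $\Lambda_N$ bounds each $\la_i$ separately.

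The matrix $\mathsf M$ has non-negative entries, so it has a non-negative top eigenvector $\mathsf a$. For even $D$ it commutes with $\la\to\bar\la$, because $W$ is even in $\theta_r$. Adding the reflected vector, we may assume $a_\la=a_{\bar\la}$. Now let
\begin{equation}
\Psi(\theta)=A_\rho\sum_\la a_\la\chi_\la=\sum_\la a_\la A_\nu(\theta),\qquad
\aver W=\frac{\int d^r\theta\,W|\Psi|^2}{\int d^r\theta\,|\Psi|^2},
\end{equation}
where the integrals are over $[-\pi,\pi]^r$. Define the one-particle space
\begin{equation}
E={\rm span}\{\trig q\theta:\ q=K,K-1,\dots,\ q\ge0\}\subset L^2[-\pi,\pi].
\end{equation}
As $\la$ runs over $\Lambda_N$, the set $\{|\nu_1|,\dots,|\nu_r|\}$ runs over all choices of $r$ distinct frequencies of $E$. By the determinant formulas of Sec.~\ref{sec:notation}, $\Psi$ therefore runs over the whole antisymmetric power $\wedge^rE$.

Let $P$ project on $E$, and let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $PwP$ on $E$. The Slater determinants of its eigenvectors diagonalize the compressions of both $\sum_iw(\theta_i)$ and $\prod_iw(\theta_i)$. Thus, for figures of merit of positive type,
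\begin{equation}
\Big\langle\sum_iw(\theta_i)\Big\rangle_{\max}=\sum_{i=1}^r\mu_i,\qquad
\Big\langle\prod_iw(\theta_i)\Big\rangle_{\max}=\prod_{i=1}^r\mu_i,
\label{fermi}
\end{equation}
where the second formula assumes $w\ge0$.

Take $w=2\cos\theta$. On the span of $e^{iq\theta}$, $q=-K,\dots,K$, its compression is the adjacency matrix of a path with $L-1$ vertices. The eigenvalues are $2\cos(k\pi/L)$, $k=1,\dots,L-1$, and the eigenvectors have components $\sin[k\pi(q+L/2)/L]$. They are even in $q$ for odd $k$, and odd in $q$ for even $k$. Those that lie in $E$ are therefore
\begin{equation}
\varphi_i(\theta)\propto\sum_{q=-K}^K\trig(\omega_iq)\,e^{iq\theta},\qquad
\omega_i=\frac\pi L\times\begin{cases}2i-1,&D\text{ even},\\2i,&D\text{ odd},\end{cases}
\label{orbitals}
\end{equation}
with $0<\omega_i<\pi$ and eigenvalues $2\cos\omega_i$. They also diagonalize the compression of $\cos^2(\theta/2)=(1+\cos\theta)/2$, in the same order. Since $D-2r+\sum_{i\le r}2\cos\omega_i$ is the sum of $e^{ik\pi/L}$ over $k=1-D,3-D,\dots,D-1$, Eq.~\eqref{fermi} gives our main result. \emph{For all $D\ge2$ and all $N$, the optima over all protocols are}
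\begin{equation}
\aver{\chi_V}_{\max}=\frac{\sin(\pi D/L)}{\sin(\pi/L)},\qquad
\aver F_{\max}=\prod_{i=1}^r\cos^2\frac{(D+1-2i)\pi}{2L},\qquad L=N+D .
\label{exact}
\end{equation}
Both are attained by $\Psi\propto\det[\varphi_i(\theta_j)]$. Reading off the coefficient of $e^{i\nu\cdot\theta}$, we see that this is the protocol~\eqref{dense} with
\begin{equation}
a_\la\propto\det[\trig(\omega_i\nu_j)]_{i,j=1}^r .
\label{amplitudes}
\end{equation}

For $D=3$ we recover Eq.~\eqref{old} and $a_j\propto\sin[(2j+1)\pi/(N+3)]$. For $D=2$ we recover $2\cos[\pi/(N+2)]$~\cite{phase}. As a further check, take $D=4$ and $N=2$. Then $\mathsf M$ joins the vector representation to the scalar and to the two chiral two-forms, so its largest eigenvalue is $\sqrt3=\sin(2\pi/3)/\sin(\pi/6)$. For fixed $D$ and large $N$,
\begin{equation}
\aver h_{\min}=\frac{\pi^2D(D^2-1)}{3(N+D)^2}+O(N^{-4}).
\label{asym}
\end{equation}

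We now remove the shared entanglement. Let $c=D-1-r=\lfloor(D-1)/2\rfloor$, and suppose that Alice has $N'=N+2c$ spinors. We claim that every $\la\in\Lambda_N$ occurs in $S^{\otimes N'}$ with multiplicity $n'_\la\ge d_\la$. By Eq.~\eqref{mult}, the ratio $n'_\la/d_\la$ decreases with each $|\nu_i|$, so it suffices to consider $\la=(N/2,\dots,N/2)$. We compare it with $\la^0=(N'/2,\dots,N'/2)$, which occurs exactly once:
\begin{equation}
\frac{n'_\la}{d_\la}=\frac1{d_{\la^0}}\prod_{i=1}^r\prod_{j=1}^c\frac{N'+D-i-j}{i+j-1}
=\frac1{d_{\la^0}}\prod_{i=1}^r\prod_{j=1}^c\frac{N'+D-i-j}{D-i-j}.
\end{equation}
In the second step we reversed the order of both indices in the denominators. By the dimension formula, $d_{\la^0}$ is the product of these same fractions over $j<i\le r$ for even $D$, and over $j\le i\le r$ for odd $D$. In both cases the pairs $(i,j)$ lie inside the $r\times c$ rectangle. The remaining fractions are at least one, which proves the claim.

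The whole state~\eqref{dense} thus fits into Alice's $N'$ spinors. Hence \emph{an unassisted protocol with $N+2\lfloor(D-1)/2\rfloor$ spinors has the same error distribution as the optimal protocol with $N$}. In particular, the leading term of Eq.~\eqref{asym} is also the unassisted optimum, in every dimension.

\section{Worst-case error. Fermionic linear optics.}\label{sec:worst}

For $D=2r$, the operators $S(g)$ are the parity-preserving Gaussian unitaries on $r$ fermionic modes, and a protocol is an algorithm that learns one of them from $N$ queries. The parity-reversing ones cost a single extra query~\cite{hly}. The usual measure of error in this setting is the diamond distance $\Delta\in[0,1]$, which is half the diamond norm of the difference between the true and the estimated channels. The argument below covers odd $D$ as well.

For unitary channels $\Delta=\sqrt{1-\xi^2}$, where $\xi$ is the distance from the origin to the convex hull of the spectrum of $S(u)$~\cite{watrous}. Choose the angles of $u$ in $[-\pi,\pi]$ and let $\Theta=\sum_i|\theta_i|$. If $\Theta<\pi$, the spectrum lies on an arc of length $\Theta$ and contains its two ends, so $\xi=\cos(\Theta/2)$. If $\Theta\ge\pi$, flipping the signs one at a time moves the phase through an angle $\Theta$ in steps of at most $\pi$. The spectrum then lies in no open half circle, and $\xi=0$. Thus, for $0<\varepsilon<1$,
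\begin{equation}
\Delta\le\varepsilon\quad\Longleftrightarrow\quad\Theta\le2\arcsin\varepsilon .
\end{equation}
We define
\begin{equation}
N_*=\frac{\pi r^2}{2\arcsin\varepsilon}\ge r^2,\qquad\Theta_*=\frac{\pi r^2}L,\qquad x(\theta)=2\Big|\sin\frac\theta2\Big|,
\end{equation}
and note that $x\le|\theta|\le x+x^2/2$. Since $x^2=2-2\cos\theta$, the operator $Px^2P$ has eigenvectors $\varphi_i$ and eigenvalues $x(\omega_i)^2$. We fix $\eta\in(0,1)$ and let $r\to\infty$. All the estimates that follow are uniform in $\varepsilon$.

Suppose first that $N\ge(1+\eta)N_*$, so that $(1+\eta)\Theta_*\le2\arcsin\varepsilon<\pi$. We use the protocol~\eqref{amplitudes}, whose error angles have density proportional to $|\Psi|^2$. Let $\Pi$ project on $\varphi_1,\dots,\varphi_r$, and let $\Xi=\sum_ix(\theta_i)$. The usual formulas for a Slater determinant, together with $\bra{\varphi_i}x\ket{\varphi_i}^2\le\bra{\varphi_i}x^2\ket{\varphi_i}\le\omega_i^2$, give
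\begin{equation}
\aver\Xi=\tr\Pi x\le\Big(1+\frac1r\Big)\Theta_*,\qquad
{\rm Var}\,\Xi=\tr\Pi x^2-\tr(\Pi x\Pi)^2\le\tr\Pi x^2\le\frac{4\Theta_*^2}r .
\end{equation}
In addition, $\Theta-\Xi$ is non-negative and its mean is at most $\frac12\tr\Pi x^2\le2\pi\Theta_*/r$. By the inequalities of Chebyshev and Markov, $\Theta\le(1+\eta)\Theta_*$ except with probability $O(1/r)$. Hence, for every $g$,
\begin{equation}
\Pr[\Delta\le\varepsilon]\ge1-O(1/r)\qquad\text{if }N\ge(1+\eta)N_* .
\label{direct}
\end{equation}

For the converse it suffices to take $N=\lfloor(1-\eta)N_*\rfloor$, since queries can be wasted. Then $L/r\to\infty$ and $2\arcsin\varepsilon=[1-\eta+o(1)]\Theta_*$. To use Eq.~\eqref{fermi} we need a function of positive type that behaves like a decaying exponential of $\Theta$. Let $m$ be a positive integer, to be fixed below, and define
\begin{equation}
W=\prod_iw(\theta_i),\qquad w(\theta)=\prod_{j=1}^{m^2}\Big[1+\frac{y(\theta)^2}{j^2}\Big]^{-1},\qquad y(\theta)=\frac{mL}{2\pi r}\,x(\theta).
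\end{equation}
Each bracket equals $|1-te^{i\theta}|^2/(1-t)^2$ for some $t\in(0,1)$. So $W$ is a positive multiple of a product of functions $1/\det(\id-tR)=\sum_kt^k\chi_{{\rm Sym}^kV}$, and it is of positive type.

From $\int_0^\infty ds\,\ln(1+y^2/s^2)=\pi y$ we get $w\ge e^{-\pi y}$, and hence
\begin{equation}
W\ge\exp\Big(-\frac{\pi mr}2\,\frac\Theta{\Theta_*}\Big).
\label{Wlow}
\end{equation}
In the other direction, $\prod_{j\ge1}(1+y^2/j^2)=\sinh(\pi y)/(\pi y)\ge e^{\pi y}/(1+2\pi y)$, and the factors with $j>m^2$ contribute at most $e^{y^2/m^2}$. Therefore
\begin{equation}
\ln w\le-\pi y+\ln(1+2\pi m)+1\qquad\text{whenever }y\le m .
\label{wup}
\end{equation}

It remains to bound the eigenvalues $\mu_i$ of $PwP$. Multiplication by $x^2$ takes only the highest frequency out of $E$, so $(\id-P)x^2P$ has rank one. For $\beta>0$, the operator on $E$
\begin{equation}
P\frac1{\beta+x^2}P-\frac1{\beta+Px^2P}=-P\frac1{\beta+x^2}(\id-P)x^2P\frac1{\beta+Px^2P}
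\end{equation}
then has rank at most one. Now $w$ is a linear combination of $m^2$ fractions $1/(\beta+x^2)$. It follows that $PwP$ differs by an operator of rank at most $m^2$ from the operator with eigenvectors $\varphi_i$ and eigenvalues $w(\omega_i)$. These eigenvalues decrease with $i$, so the min--max principle gives $\mu_{i+m^2}\le w(\omega_i)$. Also $\mu_i\le1$. By Eq.~\eqref{fermi}, every protocol obeys
\begin{equation}
\aver W\le\prod_{i=1}^{r-m^2}w(\omega_i).
\label{Wup}
\end{equation}
For $i\le r$ we have $\omega_i\le2\pi r/L\to0$. Thus $y(\omega_i)\le m$, and $\sum_{i\le r-m^2}y(\omega_i)=[1+o(1)]\,mr/2$ for fixed $m$. Markov's inequality and Eqs.~\eqref{Wlow}, \eqref{wup} and~\eqref{Wup} yield
\[
\frac1r\ln\Pr[\Delta\le\varepsilon]\le-\frac{\pi\eta m}2+\ln(1+2\pi m)+1+o(1).
\]
We choose $m$, depending on $\eta$ only, so that the constant on the right is below $-2$. Then, for all large $r$ and every protocol, on average over $g$,
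\begin{equation}
\Pr[\Delta\le\varepsilon]\le e^{-r}\qquad\text{if }N\le(1-\eta)N_* .
\label{converse}
\end{equation}

Equations~\eqref{direct} and~\eqref{converse} locate a sharp threshold. \emph{For any fixed success probability in $(0,1)$, the least number of queries that achieves diamond distance $\varepsilon$ is}
\begin{equation}
N=[1+o(1)]\,\frac{\pi r^2}{2\arcsin\varepsilon}\qquad(r\to\infty),
\label{threshold}
\end{equation}
\emph{uniformly in $\varepsilon\in(0,1)$.} This holds whether success is required for every $g$ or only on average. The upper bound uses parallel queries to $S(g)$ alone, whereas the lower bound allows adaptive queries to $S(g)$ and its inverse. In particular the order $r^2/\varepsilon$ of Ref.~\cite{hly} cannot be improved, and Eq.~\eqref{threshold} supplies the best possible constant.

\section{Conclusions}

The alignment of frames with $N$ spinors can be solved in closed form in every dimension. The optimal state is a Slater determinant of the sine states that are optimal for a single phase. It minimizes Holevo's error and maximizes the gate fidelity exactly, and in high dimension it also attains the threshold for the diamond distance. Shared entanglement saves fewer than $D$ spinors. In three dimensions we have found the unassisted optimum as well. Its advantage over the earlier protocol is strict from $N=3$ on, although for large $N$ it is only of order $1/N^4$.

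We have counted transmitted spinors, or queries, and nothing else. The states and measurements are noiseless and unrestricted, and we make no claim about the number of gates they require. The algorithms of Ref.~\cite{cz} use more queries but only simple operations. The exact unassisted optimum for $D\ge4$ also remains open. For $N\ge2c$, Sec.~\ref{sec:optimal} places it between the values of Eq.~\eqref{main} at $N-2c$ and at $N$.

\end{document}
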